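# A short proof of the Han–Lu theorem on balanced quasi-tight multiframelets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Lu proved that a compactly supported refinable vector function with multiplicity $r\ge2$ and sum rules of order $m$ generates a quasi-tight framelet with $m$ vanishing moments and a compact transform that is balanced of order $m$. We give a short, self-contained proof. One matrix identity replaces their normal form and their block-by-block factorization. The construction has $2(r|\det M|+d)$ wavelet generators, independently of $m$.

## 1. The theorem

### Notation

Let $M$ be a $d\times d$ integer matrix with $M^{-j}\to0$. Put $q=|\det M|$ and $\Omega=2\pi\,(M^{-T}\mathbb Z^d\cap[0,1)^d)$. Let $\delta_0=1$ and $\delta_x=0$ for $x\neq0$. A star denotes the conjugate transpose. We write
$$\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx,\qquad \langle f,g\rangle=\int fg^*,\qquad f_{j,k}=q^{j/2}f(M^j\cdot-k).$$

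A *filter* is a matrix of trigonometric polynomials $c(\xi)=\sum_kc_ke^{-ik\cdot\xi}$, so all filters are finitely supported. For functions smooth near $0$, the relation $f\equiv_n g$ means that their derivatives of order less than $n$ agree at $0$. It is preserved by sums, products, adjoints and invertible linear changes of variable.

Let $\phi=(\phi^1,\dots,\phi^r)^T$ and $\psi=(\psi^1,\dots,\psi^s)^T$ have entries in $L_2(\mathbb R^d)$, and let $J=\operatorname{diag}(\epsilon_1,\dots,\epsilon_s)$ with $\epsilon_\ell=\pm1$. Then $\{\phi;\psi\}_J$ is a *quasi-tight framelet* if the functions $\phi^\ell_{0,k}$ and $\psi^\ell_{j,k}$, for $j\ge0$ and $k\in\mathbb Z^d$, form a frame of $L_2(\mathbb R^d)$ and
$$f=\sum_{\ell,k}\langle f,\phi^\ell_{0,k}\rangle\phi^\ell_{0,k}+\sum_{j\ge0}\sum_{\ell,k}\epsilon_\ell\langle f,\psi^\ell_{j,k}\rangle\psi^\ell_{j,k}\tag{1}$$
for every $f\in L_2(\mathbb R^d)$, with unconditional convergence.

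The discrete transform acts on arbitrary sequences $x$ of row vectors through the operators
$$\mathcal T_cx(l)=\sqrt q\sum_kx(k)c_{k-Ml}^*,\qquad \mathcal S_cx(k)=\sqrt q\sum_lx(l)c_{k-Ml}.$$
Let $N$ be a $d\times d$ integer matrix with $|\det N|=r$, and let $\nu_1,\dots,\nu_r$ represent $\mathbb Z^d/N\mathbb Z^d$. Scalar data $p$ are converted to vector data by
$$E_Np(k)=\big(p(Nk+\nu_1),\dots,p(Nk+\nu_r)\big).$$
Finally, $\mathbb P_{m-1}$ is the space of polynomials of degree less than $m$.

### Statement

**Theorem.** *Let $r\ge2$, $m\ge1$, and let $M,N$ be as above. Let $\phi\in L_2(\mathbb R^d)^r$ be compactly supported, with $\hat\phi(M^T\xi)=a(\xi)\hat\phi(\xi)$ for an $r\times r$ filter $a$. Suppose that a $1\times r$ filter $v$ satisfies $v(0)\hat\phi(0)=1$ and the sum rules*
$$v(M^T\xi)\,a(\xi+\omega)\equiv_m\delta_\omega v(\xi)\qquad(\omega\in\Omega).\tag{2}$$
*Put $s=2(rq+d)$. Then there are an $r\times r$ filter $\theta$, an $s\times r$ filter $b$ and a sign matrix $J$ such that, with*
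$$\widehat{\mathring\phi}=\theta\hat\phi,\quad \hat\psi(M^T\cdot)=b\hat\phi,\quad \mathring a=\theta(M^T\cdot)\,a\,\theta^{-1},\quad \mathring b=b\theta^{-1},\quad\Theta=\theta^*\theta,$$
*the following hold.*

**(i)** *$\{\mathring\phi;\psi\}_J$ is a compactly supported quasi-tight framelet with $m$ vanishing moments, that is, $\hat\psi\equiv_m0$. Moreover,*
$$\widehat{\mathring\phi}(M^T\cdot)=\mathring a\,\widehat{\mathring\phi},\qquad\hat\psi(M^T\cdot)=\mathring b\,\widehat{\mathring\phi}.\tag{3}$$

**(ii)** *$\theta$ is strongly invertible, that is, $\theta^{-1}$ is a filter.*

**(iii)** *$\mathring a$ and $\mathring b$ are filters, and for all $\xi\in\mathbb R^d$ and $\omega\in\Omega$,*
$$\mathring a(\xi)^*\mathring a(\xi+\omega)+\mathring b(\xi)^*J\mathring b(\xi+\omega)=\delta_\omega I_r,\tag{4}$$
$$a(\xi)^*\Theta(M^T\xi)a(\xi+\omega)+b(\xi)^*Jb(\xi+\omega)=\delta_\omega\Theta(\xi).\tag{5}$$

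**(iv)** *The discrete transform is compact: it uses only finitely supported filters, and it reconstructs by*
$$\mathcal S_{\mathring a}\mathcal T_{\mathring a}+\mathcal S_{J\mathring b}\mathcal T_{\mathring b}=\mathrm{id}.\tag{6}$$
*It is $E_N$-balanced of order $m$, that is,*
$$\mathcal T_{\mathring a}E_N\mathbb P_{m-1}\subseteq E_N\mathbb P_{m-1},\qquad \mathcal T_{\mathring b}E_N\mathbb P_{m-1}=\{0\}.$$

### Previous results

Apart from the value of $s$, this is Theorem 1.1 of Han and Lu [HL2]. The case $d=1$ is in [HL1]. The scalar case with $\theta=1$ was studied by Diao and Han [DH]. Lu [L1, L2] proved analogues for dual framelets, again using the normal form of [HL2].

To my knowledge, the argument of [HL2] is the only existing proof of the full theorem. The algorithm given there as Theorem 4.9 relies on it. That argument has four stages.

1. It constructs $\theta$ from three lemmas and a transformation theorem (Lemmas 3.1–3.3, Theorem 3.4).
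2. It changes basis a second time, to a normal form that is made "almost orthogonal" by an approximate Gram–Schmidt process (Theorem 1.2).
3. It factors the blocks of the defect matrix at each $\omega\in\Omega$, converts the factors to coset form, and completes a square for each pair of multi-indices of length $m$ (Theorem 4.3).
4. It quotes a balancing criterion from [H2] and the oblique extension principle.

### What is new

Stages 2 and 3 are replaced by Lemma 2 below, which is an explicit formula. It rests on the observation that, for Hermitian matrices $H$ and $P$,
$$H\ \text{ is the Hermitian part of }\ (I-P)H(I+P)+PHP.$$
Here $P$ need not be an exact projection, so we may use a trigonometric polynomial that approximates one near the origin. This makes a normal form unnecessary.

Stage 1 is reduced to one Gaussian elimination, and balancing is checked directly from its definition.

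The proof also gives a number of generators that does not depend on $m$. The construction in [HL2] lists $rq\,\kappa(\kappa+3)/2$ generators, where $\kappa=\binom{m+d-1}{d-1}$. Our number is smaller whenever $d\ge2$, and larger by two when $d=1$. For $d=r=2$, $M=2I$ and $m=4$, it is $20$ instead of $160$.

Sections 2 and 3 contain the whole construction. The appendix proves the standard passage from a filter bank to a frame, which [HL2] quotes without proof. No result from the framelet literature is assumed.

## 2. Two lemmas

Fix $n=(d+1)m$ and put $z_j=1-e^{-i\xi_j}$. Since $z^\alpha=(i\xi)^\alpha+{}$terms of higher order, we have two elementary facts. The second is a variant of [DH, Lemma 5].

**(F1)** *Every function smooth near $0$ is $\equiv_n$ a trigonometric polynomial.* Indeed, its Taylor terms can be matched degree by degree with a polynomial in $z$.

**(F2)** *A trigonometric polynomial $h\equiv_n0$ can be written as $\sum_{j=1}^d\overline{g_j}\,z_j^m$, with trigonometric polynomials $g_j\equiv_m0$.* Indeed, $h=e^{ik\cdot\xi}p(z)$ for some $k\in\mathbb Z^d$ and some polynomial $p$. The lowest homogeneous part of $p$ gives the lowest Taylor term of $h$, so every monomial of $p$ has degree at least $(d+1)m$. Such a monomial is divisible by some $z_j^m$, and the quotient has degree at least $m$.

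The first lemma is a form of [HL2, Theorem 3.4], which builds on [H2]. We prove it by the classical device of lifting elementary matrices.

**Lemma 1.** *Let $r\ge2$. Let $x$ be a column and $y$ a row of $r$ functions smooth near $0$, with $yx=1$. Then there is an $r\times r$ filter $U$ with*
$$\det U=1,\qquad Ux\equiv_ne_1,\qquad e_1^TU\equiv_ny.$$

*Proof.* Call $I+fe_ie_j^T$ *elementary* if $i\ne j$ and $f$ is smooth near $0$. Since $x(0)\ne0$, we can arrange $x_2(0)\neq0$ by adding another entry to $x_2$ if necessary. Add $(1-x_1)/x_2$ times the second entry to the first, which becomes $1$. Then clear the other entries. Thus $Gx=e_1$ for a product $G$ of elementary matrices.

Since $yG^{-1}e_1=yx=1$, we have $yG^{-1}=(1,c_2,\dots,c_r)$. Hence
$$G'=\Big(\prod_{j=2}^r(I+c_je_1e_j^T)\Big)G$$
satisfies $G'x=e_1$ and $e_1^TG'=y$. In each elementary factor of $G'$, replace the off-diagonal entry by a trigonometric polynomial, using (F1). The resulting product $U$ has determinant $1$, and $U\equiv_nG'$. ∎

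**Lemma 2.** *Let $H=H^*$ be an $L\times L$ filter. Let $w$ be a column of $L$ functions smooth near $0$, with*
$$w^*w\equiv_m1,\qquad Hw\equiv_m0,\qquad w^*Hw\equiv_n0.$$
*Put $J=\operatorname{diag}(I_{L+d},-I_{L+d})$. Then $H=B^*JB$ for a filter $B$ with $Bw\equiv_m0$.*

*Proof.* The hypotheses and the conclusion depend on $w$ only up to $\equiv_n$. By (F1) we may therefore assume that $w$ is a filter. By (F2), $w^*Hw=g^*Z$, where $Z=(z_1^m,\dots,z_d^m)^T$ and $g\equiv_m0$ is a $d\times1$ filter. Put $P=ww^*$ and
$$X=\begin{pmatrix}I-P\\ gw^*\end{pmatrix},\qquad Y=\begin{pmatrix}H(I+P)\\ Zw^*\end{pmatrix},\qquad B=\frac12\begin{pmatrix}X+Y\\X-Y\end{pmatrix}.$$
We have $Pw\equiv_mw$, while $Hw$, $g$ and $Z$ are all $\equiv_m0$. Hence $Xw\equiv_m0$ and $Yw\equiv_m0$, so $Bw\equiv_m0$. Also
$$X^*Y=(I-P)H(I+P)+PHP=H+(HP-PH).$$
The commutator $HP-PH$ is skew-Hermitian. Therefore $B^*JB=\tfrac12(X^*Y+Y^*X)=H$. ∎

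## 3. Proof of the theorem

### Step 1: the filter $\theta$

The scalar function $\lambda=v\hat\phi$ has $\lambda(0)=1$. By refinability and (2),
$$\lambda(M^T\xi)=v(M^T\xi)a(\xi)\hat\phi(\xi)\equiv_m\lambda(\xi).$$
So the row $y=v/\lambda$ also satisfies (2), and $y\hat\phi=1$ near $0$.

As in [HL2], we aim at the vector
$$u(\xi)=r^{-1/2}\big(e^{-iN^{-1}\nu_1\cdot\xi},\dots,e^{-iN^{-1}\nu_r\cdot\xi}\big)^T,\qquad u^*u=1.$$
Apply Lemma 1 to the pairs $(\hat\phi,y)$ and $(u,u^*)$, obtaining $U_1$ and $U_2$. Set $\theta=U_2^{-1}U_1$. This is a filter with determinant $1$, which proves (ii) and shows that $\mathring a$ is a filter.

Write $\Phi=\widehat{\mathring\phi}=\theta\hat\phi$. By construction,
$$\Phi(M^T\cdot)=\mathring a\,\Phi,\qquad\Phi\equiv_nu,\qquad y\theta^{-1}\equiv_nu^*\equiv_n\Phi^*.\tag{7}$$
Multiply (2), with $y$ in place of $v$, on the right by $\theta(\xi+\omega)^{-1}$. Since $y\equiv_n\Phi^*\theta$ and $M^T\omega\in2\pi\mathbb Z^d$, we obtain
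$$\Phi(M^T\xi)^*\,\mathring a(\xi+\omega)\equiv_m\delta_\omega\Phi(\xi)^*\qquad(\omega\in\Omega).\tag{8}$$

### Step 2: the filter $b$

Let $\gamma$ run over representatives of $\mathbb Z^d/M\mathbb Z^d$. Let $F(\xi)$ be the $rq\times r$ block column with blocks $q^{-1/2}e^{-i\gamma\cdot\xi}I_r$. By orthogonality of characters, the square matrix $[F(\xi+\omega)]_{\omega\in\Omega}$ is unitary. In particular, $F(\xi)^*F(\xi+\omega)=\delta_\omega I_r$.

Define the polyphase matrix $A$ and a column $w$ by
$$\mathring a(\xi)=A(M^T\xi)F(\xi),\qquad w(M^T\xi)=F(\xi)\Phi(\xi).$$
Explicitly, $A$ is the $r\times rq$ filter with blocks $\sqrt q\sum_k\mathring a_{\gamma+Mk}e^{-ik\cdot\xi}$.

By (7), we have $Aw=\Phi$, $\Phi^*\Phi\equiv_n1$ and $w^*w\equiv_n1$. Relation (8) says that
$$(\Phi^*A-w^*)(M^T\xi)\,F(\xi+\omega)\equiv_m0\qquad(\omega\in\Omega).$$
By unitarity, $A^*\Phi\equiv_mw$. Hence $H=I-A^*A$ satisfies
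$$Hw=w-A^*\Phi\equiv_m0,\qquad w^*Hw=w^*w-\Phi^*\Phi\equiv_n0.$$
Lemma 2 gives a sign matrix $J$ and a filter $B$ with $s=2(rq+d)$ rows such that
$$A^*A+B^*JB=I,\qquad Bw\equiv_m0.\tag{9}$$

Set $\mathring b(\xi)=B(M^T\xi)F(\xi)$ and $b=\mathring b\theta$. Then (3) holds, and $\hat\psi=Bw\equiv_m0$.

Evaluate the identity in (9) at $M^T\xi$, and multiply it by $F(\xi)^*$ on the left and $F(\xi+\omega)$ on the right. This gives (4). Multiplying (4) by $\theta(\xi)^*$ on the left and $\theta(\xi+\omega)$ on the right gives (5). This proves (iii).

Comparing Fourier coefficients in each block of the identity in (9) gives
$$q\sum_l\big(\mathring a_{k-Ml}^*\,\mathring a_{k'-Ml}+\mathring b_{k-Ml}^*\,J\,\mathring b_{k'-Ml}\big)=\delta_{k-k'}I_r\qquad(k,k'\in\mathbb Z^d),$$
which is (6).

### Step 3: balancing

In the space domain, (3) reads
$$\mathring\phi_{j,l}=\sqrt q\sum_k\mathring a_{k-Ml}\,\mathring\phi_{j+1,k},\qquad \psi_{j,l}=\sqrt q\sum_k\mathring b_{k-Ml}\,\mathring\phi_{j+1,k}.$$
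All these functions are compactly supported. So for every locally square integrable $f$ and every $j\in\mathbb Z$,
$$\mathcal T_{\mathring a}\langle f,\mathring\phi_{j+1,\cdot}\rangle=\langle f,\mathring\phi_{j,\cdot}\rangle,\qquad\mathcal T_{\mathring b}\langle f,\mathring\phi_{j+1,\cdot}\rangle=\langle f,\psi_{j,\cdot}\rangle.\tag{10}$$

The relation $\Phi\equiv_nu$ says that $\mathring\phi^\ell$ has the same moments of degree less than $n$ as the point mass $r^{-1/2}$ at $N^{-1}\nu_\ell$. Thus
$$\langle f,\mathring\phi_{0,\cdot}\rangle=r^{-1/2}E_N\big[f(N^{-1}\cdot)\big]\qquad(f\in\mathbb P_{n-1}).\tag{11}$$
Hence $E_N\mathbb P_{m-1}$ consists exactly of the sequences $\langle f,\mathring\phi_{0,\cdot}\rangle$ with $f\in\mathbb P_{m-1}$. By (10) with $j=-1$, the operators $\mathcal T_{\mathring a}$ and $\mathcal T_{\mathring b}$ send such a sequence to
$$\sqrt q\,\langle f(M\cdot),\mathring\phi_{0,\cdot}\rangle\in E_N\mathbb P_{m-1}\qquad\text{and}\qquad\sqrt q\,\langle f(M\cdot),\psi_{0,\cdot}\rangle=0,$$
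respectively. This completes (iv).

Finally, we have (3), (6), $|\Phi(0)|=1$ and $\hat\psi(0)=0$. The extension principle, stated and proved in the appendix, now gives (i). ∎

**Remark.** If $m$ is the largest order of sum rules of $a$, the orders in (i) and (iv) are exactly $m$. Indeed, if $\mathcal T_{\mathring b}$ annihilated $E_N\mathbb P_m$, then (10) and (11) would give $\hat\psi\equiv_{m+1}0$. And if $\hat\psi\equiv_{m+1}0$, multiplying (5) on the left by $\hat\phi(\xi)^*$ gives sum rules of order $m+1$, with any filter $v\equiv_{m+1}\hat\phi^*\Theta$.

## Appendix: the extension principle

The following is the special case of [HL2, Theorem 2.1] used above. It is not new. Extension principles go back to [RS, CHS, DHRS], and for the upper frame bound with a general dilation see [H1]. The proof uses the standard tools of a transfer operator and almost orthogonality. We drop the rings from the notation.

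**Proposition.** *Let $\phi$ and $\psi$ be compactly supported $L_2$ vectors that satisfy (3) with filters $a,b$ satisfying (6). If $|\hat\phi(0)|=1$ and $\hat\psi(0)=0$, then $\{\phi;\psi\}_J$ is a quasi-tight framelet.*

*Proof.* For functions $h$ supported in a fixed bounded set, bounded overlap of the integer shifts gives
$$\Big\|\sum_kc_kh(\cdot-k)\Big\|\le C\|h\|\,\|c\|_{\ell_2}.\tag{12}$$
In particular, the shifts of $\phi$ form a Bessel sequence.

Let $g$ be an entry of $\psi$, supported in a ball $K$ centred at $0$. Write $\Delta_tf=f(\cdot+t)-f$. Parts (a) and (b) show that $\{g_{j,k}:j\ge0,\ k\in\mathbb Z^d\}$ is also a Bessel sequence.

**(a) Smoothness.** Put $G_t(k)=\langle\Delta_t\phi,\Delta_t\phi(\cdot-k)\rangle$. The refinement equation gives $G_{M^{-1}t}=TG_t$, where
$$(TG)(k)=q\sum_{l,l'}a_l\,G(Mk+l'-l)\,a_{l'}^*.$$
Let $t$ range over the bounded set $\bigcup_{j\ge0}M^{-j}(2K)$. The sequences $G_t$ are uniformly bounded and supported in a common finite set. They therefore span a finite-dimensional $T$-invariant space $V$.

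By continuity of translation in $L_2$, we have $T^jG_t=G_{M^{-j}t}\to0$. So $T|_V$ has spectral radius less than $1$. Consequently
$$\|\Delta_{M^{-j}t}\phi\|^2=\operatorname{tr}\,(T^jG_t)(0)$$
decays geometrically in $j$, uniformly for $t\in2K$. Since $g$ is a finite linear combination of functions $\phi^\ell(M\cdot-k)$, there is $\rho\in(0,1)$ with
$$\|\Delta_{M^{-j}t}\,g\|\le C\rho^j\qquad(j\ge0,\ t\in2K).\tag{13}$$

**(b) The upper bound.** Put $W_jc=\sum_kc_kg_{j,k}$. By (12), $W_j:\ell_2\to L_2$ is bounded. Since $\int g=0$,
$$\langle f,g_{0,k}\rangle=\frac1{|K|}\int_K\int_K\big(f(x+k)-f(y+k)\big)\overline{g(x)}\,dx\,dy.$$
Apply Cauchy–Schwarz, substitute $t=x-y$, and sum over $k$. This gives $\|W_0^*f\|^2\le C\int_{2K}\|\Delta_tf\|^2dt$. After rescaling,
$$\|W_j^*f\|\le C\sup_{t\in2K}\|\Delta_{M^{-j}t}f\|.$$

Take $f=W_0c$, apply (12) with $h=\Delta_{M^{-j}t}\,g$, and use (13). We get $\|W_j^*W_0\|\le C\rho^j$. By rescaling and taking adjoints, $\|W_i^*W_j\|\le C\rho^{|i-j|}$. Hence, for any finite family of sequences $c^{(j)}\in\ell_2$,
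$$\Big\|\sum_jW_jc^{(j)}\Big\|^2\le C\sum_{i,j}\rho^{|i-j|}\|c^{(i)}\|\,\|c^{(j)}\|\le C\,\frac{1+\rho}{1-\rho}\sum_j\|c^{(j)}\|^2.$$
This is the Bessel property, and it gives the upper frame bound. It follows that the right side of (1) converges unconditionally and defines a bounded self-adjoint operator $R$.

**(c) The expansion.** Let $f$ be continuous with compact support, and put $x_j=\langle f,\phi_{j,\cdot}\rangle$. Apply (6) to $x_{j+1}$ and take the inner product with $x_{j+1}$. Since $\mathcal S_c$ is the $\ell_2$-adjoint of $\mathcal T_c$, (10) gives
$$\|x_{j+1}\|^2=\|x_j\|^2+\sum_{\ell,k}\epsilon_\ell|\langle f,\psi^\ell_{j,k}\rangle|^2.$$
By telescoping, $\langle Rf,f\rangle=\lim_j\|x_j\|^2$.

By uniform continuity of $f$,
$$q^{j/2}x_j(k)=\int f\big(M^{-j}(y+k)\big)\phi(y)^*\,dy=f(M^{-j}k)\,\hat\phi(0)^*+o(1),$$
uniformly in $k$. Both $x_j(k)$ and $f(M^{-j}k)$ vanish for all but $O(q^j)$ values of $k$. Since $|\hat\phi(0)|=1$, convergence of Riemann sums gives
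$$\|x_j\|^2=q^{-j}\sum_k|f(M^{-j}k)|^2+o(1)\longrightarrow\|f\|^2.$$

Thus $\langle Rf,f\rangle=\|f\|^2$ on a dense subspace. So $R$ is the identity, which is (1). Pairing (1) with $f$ and using $\epsilon_\ell\le1$ gives the lower frame bound $1$. ∎

## References

[CHS] C. K. Chui, W. He and J. Stöckler, *Compactly supported tight and sibling frames with maximum vanishing moments*, Appl. Comput. Harmon. Anal. 13 (2002), 224–262.

[DHRS] I. Daubechies, B. Han, A. Ron and Z. Shen, *Framelets: MRA-based constructions of wavelet frames*, Appl. Comput. Harmon. Anal. 14 (2003), 1–46.

[DH] C. Diao and B. Han, *Quasi-tight framelets with directionality or high vanishing moments derived from arbitrary refinable functions*, arXiv:1806.05241.

[H1] B. Han, *Compactly supported tight wavelet frames and orthonormal wavelets of exponential decay with a general dilation matrix*, J. Comput. Appl. Math. 155 (2003), 43–67.

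[H2] B. Han, *The structure of balanced multivariate biorthogonal multiwavelets and dual multiframelets*, Math. Comp. 79 (2010), 917–951.

[HL1] B. Han and R. Lu, *Compactly supported quasi-tight multiframelets with high balancing orders and compact framelet transforms*, arXiv:2001.06032.

[HL2] B. Han and R. Lu, *Multivariate quasi-tight framelets with high balancing orders derived from any compactly supported refinable vector functions*, arXiv:2005.12451.

[L1] R. Lu, *Compactly supported multivariate dual multiframelets with high vanishing moments and high balancing orders*, arXiv:2009.10309.

[L2] R. Lu, *A structural characterization of compactly supported OEP-based balanced dual multiframelets*, arXiv:2305.01641.

[RS] A. Ron and Z. Shen, *Affine systems in $L_2(\mathbb R^d)$: the analysis of the analysis operator*, J. Funct. Anal. 148 (1997), 408–447.
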